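\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\refit}{\textnormal{\sc Refit}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Optimal-size $\eps$-approximations from streams and mergeable summaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $\eps$-approximation of a data set is a weighted subset that gives the fraction of the data in every range up to an additive $\eps$. If the ranges have shatter function $O(v^d)$ with $d>1$, as halfspaces in $\mathbb R^d$ do, then $O(\eps^{-2d/(d+1)})$ points suffice off-line, and this is tight. Previous schemes for streams and distributed data need more memory, by a factor that grows with $1/\eps$.

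We remove this factor. Our scheme, \refit, is a fully mergeable randomized summary of size $O(\eps^{-2d/(d+1)})$ from which an $\eps$-approximation can be extracted in polynomial time. It rests on two results. First, a \emph{uniformly random} sample of the optimal size can be reweighted into an $\eps$-approximation. Second, the range counts needed to find the weights can be kept in a mergeable summary that is asymptotically \emph{smaller} than the optimal $\eps$-approximation.
\end{abstract}

\section{Introduction}
We consider a large set of points that arrives as a stream, or is scattered over many sites. We want to keep a few of the points, with weights, so that we can later estimate how many of the original points lie in any query range. For example, the points may be records with several numerical attributes, and a query may ask how many records satisfy a linear inequality that was not known when they were collected.

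This is the classic problem of computing an $\eps$-approximation. When all points are available at once, the optimal size has been known since 1995 \cite{Ale90,Mat95}. When they are not, the standard method is to thin the data repeatedly. Each thinning adds an error, and known schemes pay for the accumulated error with extra memory \cite{ACH13,BCEG07,KL19,STZ06}.

We show that no extra memory is needed, up to a constant factor. Our scheme \refit\ selects its output points uniformly at random, and puts all its effort into learning what their weights should be. Below we define the setting, state the result, and compare it with earlier work.

\subsection{Range counting with mergeable summaries}
Let $\cR$ be a family of subsets, called \emph{ranges}, of a ground set $X$. We may assume $X\in\cR$. Data sets and samples are finite sequences of points, possibly with repetitions. The \emph{trace} $R\cap Y$ of a range $R$ on a sequence $Y$ is the set of positions whose points lie in $R$. Throughout, we assume that
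\begin{equation}\label{eq:shatter}
\text{every sequence of $v\ge1$ points has at most $C_0v^d$ traces,}
\end{equation}
where $C_0$ and $d>1$ are constants. For running times, we assume that the traces can be listed in polynomial time. We set
\[
\beta=\frac12-\frac1{2d},\qquad \alpha=1-\beta=\frac{d+1}{2d}.
\]
For a data set $P$ of $n$ points, write $P(R)=|R\cap P|/n$. An \emph{$\eps$-approximation} of $P$ is a sequence of points of $P$ with nonnegative weights of sum $1$, such that the weight $w(R)$ inside $R$ satisfies $|w(R)-P(R)|\le\eps$ for all $R\in\cR$.

A summary is \emph{mergeable} \cite{ACH13} if we can build it for a single point, and can compute the summary of the union of two data sets from their summaries alone. The guarantees must hold for every tree of merges. A stream is the case where one point is merged in at a time. The data and the tree are fixed independently of our random choices.

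The \emph{size} of a summary is its number of points plus its number of other words, where a word has $O(\log(n/\eps))$ bits. This measures what is kept, or sent, between operations. It does not include the scratch space of an operation.

\subsection{Off-line approximations}
Matou\v sek \cite{Mat95}, sharpening \cite{MWW93}, proved a discrepancy bound that gives $\eps$-approximations of size $O(\eps^{-1/\alpha})$ under \eqref{eq:shatter}. This is optimal for halfspaces in $\mathbb R^d$, even with weights. Indeed, Alexander \cite{Ale90} proved that if masses $a_i$ of sum zero sit on points whose smallest and largest distances have ratio $\rho$, then some halfspace has mass $\Omega((\rho\sum_i a_i^2)^{1/2})$. On a cubic grid of $n$ points, a weighted subset that omits half the grid therefore has error $\Omega(n^{-\alpha})$.

\subsection{Goals and result}
We want a scheme with three properties.

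\paragraph{(i)} \emph{Off-line size.} The whole summary, and not just its output, has size $O(\eps^{-1/\alpha})$.

\paragraph{(ii)} \emph{Input points as output.} The summary yields an $\eps$-approximation, accurate for all ranges simultaneously.

\paragraph{(iii)} \emph{Arbitrary merges.} Neither $n$ nor the tree of merges is known in advance.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:shatter}, let $A$ be any constant, and let $0<\eps<1/2$. There is a mergeable summary of size $O(\eps^{-2d/(d+1)})$ that yields an $\eps$-approximation with probability at least $1-\eps^A$. Each summary obeys the size bound with probability at least $1-e^{-1/\eps}$. Every operation takes expected time polynomial in $1/\eps$.
\end{theorem}

The size is optimal, since for halfspaces the output alone may need that many points.

\subsection{Known schemes}
\paragraph*{Uniform sampling}
A random sample with equal weights is easy to merge. It is an $\eps$-approximation when its size is of order $\eps^{-2}$ \cite{Tal94,VC71}, and in general no earlier. It misses (i) by a polynomial factor.

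\paragraph*{Deterministic merge and reduce}
Here we repeatedly join two sets and discard half the points by a low-discrepancy coloring \cite{CM96}. Streaming schemes of this kind are given in \cite{BCEG07,STZ06}. The errors of the levels add up, and the memory has factors polylogarithmic in $n$.

\paragraph*{Unbiased merge and reduce}
Agarwal et al.\ \cite{ACH13} keep a random color class, so that errors tend to cancel, and they replace the lowest levels by sampling. This gives (ii) and (iii) with size $\eps^{-1/\alpha}\log^{O(1)}(1/\eps)$.

\paragraph*{Levels of varying capacity}
Karnin and Liberty \cite{KL19}, extending the quantile sketch of \cite{KLL16}, give smaller buffers to the lower levels. On a stream, this approach reduces the overhead to a power of $\log\log(1/\eps)$. What remains is due to the top $\log\log(1/\eps)$ levels. They make too few random choices for the errors to cancel in all ranges at once.

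\subsection{Contents}
Section~\ref{sec:refit} presents \refit\ and reduces Theorem~\ref{thm:main} to two statements. Section~\ref{sec:reweight} proves the first, on reweighting. Section~\ref{sec:digest} uses reweighting to build a compact representation of range counts. Section~\ref{sec:count} turns it into a mergeable summary, proving the second statement.

\section{\refit}\label{sec:refit}
An event holds \emph{with high probability} (w.h.p.) if, for any prescribed constant $A$, the implied constants can be chosen so that it fails with probability at most $s^{-A}$. Here $s$ is the size parameter at hand, which is always polynomially related to $1/\eps$. We assume that $\eps$ is below a suitable constant, so that these parameters are large. Logarithms written $\log$ are binary.

\subsection{Two parts}
The first part of \refit\ is a sequence of independent uniform points of the data. To merge the sequences for data sets of sizes $n_1$ and $n_2$, we fill each position independently: with probability $n_i/(n_1+n_2)$ we copy that position from sequence $i$. The result is again independent and uniform. For each position, this is the one-item case of the recurrence for combining samples in \cite{CDKLT09}.

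\begin{theorem}\label{thm:sample}
Let $Q$ consist of $s$ independent uniform points of $P$. W.h.p., there are weights that make $Q$ an $O(s^{-\alpha})$-approximation of $P$.
\end{theorem}

With equal weights, the error would be of order $s^{-1/2}$. The good weights depend on all of $P$, and the second part of \refit\ supplies this information.

\begin{theorem}\label{thm:count}
Let $c=1/(11(d+1))$. There is a mergeable summary of size $O(\eps^{-1/\alpha}/\log^c(1/\eps))$ that defines estimates $F(R)$ with $\sup_R|F(R)-P(R)|\le\eps$ w.h.p. The estimate $F(R)$ depends on $R$ only through its trace on the stored points. The size guarantee and the running times are as in Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep the summary of Theorem~\ref{thm:count} with error $\eps/3$. Also keep a sample $Q$ of size $O(\eps^{-1/\alpha})$ for which Theorem~\ref{thm:sample} gives error $\eps/3$. On request, find probability weights $w$ on $Q$ minimizing $\sup_R|w(R)-F(R)|$. This is a linear program with two constraints for each trace on the stored points. W.h.p.\ its value is at most $2\eps/3$, and then $\sup_R|w(R)-P(R)|\le\eps$.
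\end{proof}

\subsection{Relation to previous techniques}
Fitting sample weights to known totals is called calibration in survey sampling \cite{DS92}. Krieg and Sonnleitner \cite{KS24} showed that random points are as good as optimal ones for integration in certain Sobolev spaces. Theorem~\ref{thm:sample} is a distribution-free statement of this kind for range spaces.

Its proof uses double sampling \cite{VC71} and a counting argument of Alon et al.\ \cite{AHHM21}. It is essential that the logarithmic losses involve only the \emph{ratio} of sample size to dimension, as in the covering and margin bounds of \cite{HL25,RV06}. The idea of absorbing a $\log\log$ overhead by a compact encoding has been used for clustering and subspace embeddings \cite{CWWZ25}. The halving stage in Section~\ref{sec:count} is from \cite{ACH13}.

\subsection{Tools}
We use three known results. The first two assume \eqref{eq:shatter}.

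\begin{lemma}[\cite{Hau95}; see {\cite[Section 5.3]{Mat99}}]\label{lem:pack}
Let $1\le\delta\le v$. A family of traces on $v$ points, any two of which differ in at least $\delta$ positions, has $O((v/\delta)^d)$ members.
\end{lemma}

\begin{lemma}[\cite{Mat95}, made algorithmic by \cite{LM15}]\label{lem:halve}
Every sequence of an even number $v$ of points has a $\pm1$ coloring with equally many points of each color, such that the colors in every range sum to $O(v^\beta)$ in absolute value. It can be found in expected polynomial time.
\end{lemma}

The cited results do not ask for equal color classes. Since $X\in\cR$, we get them by recoloring $O(v^\beta)$ points.

\begin{lemma}[\cite{LM15}]\label{lem:partial}
Let $a_1,a_2,\ldots\in\mathbb R^v$ be finitely many vectors, and let $\lambda_j\ge0$ satisfy $\sum_j e^{-\lambda_j^2/16}\le v/16$. There is $x\in[-1,1]^v$ with $\|x\|_1\ge v/4$ and $|\langle x,a_j\rangle|\le\lambda_j\|a_j\|_2$ for all $j$.
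\end{lemma}

\section{Reweighting a random sample}\label{sec:reweight}
We prove a general form of Theorem~\ref{thm:sample}, because we will also need it for differences of ranges. Let $\cG$ be a class of functions $X\to\{-1,0,1\}$. We write $P(g)$ for the average of $g$ over $P$, and $w(g)$ for its weighted sum over a sample.

Call a sequence $Y$ of $2s$ points \emph{$(\Delta,\theta)$-balanced} if, for every subsequence $y_1,\dots,y_v$ with $v\ge32$, there is $x\in\mathbb R^v$ such that
\begin{equation}\label{eq:balanced}
\sum_l x_l=0,\qquad \|x\|_1\ge v/4,\qquad
\Big|\sum_l x_lg(y_l)\Big|\le\Delta\,(v/s)^\theta\quad\text{for all }g\in\cG.
\end{equation}
This property does not depend on the order of $Y$.

\begin{proposition}\label{prop:reweight}
Let $0<\theta<1$ and $A>0$ be constants, and let $\Delta\ge\log^2s$. Suppose that $2s$ independent uniform points of $P$ are $(\Delta,\theta)$-balanced with probability at least $1-q$. Let $Q$ consist of $s$ such points. Except with probability $O((q+s^{-A})\log s)$, there are probability weights $w$ on $Q$ with $|w(g)-P(g)|=O(\Delta/s)$ for all $g\in\cG$.
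\end{proposition}

Let $\cF$ be the convex hull of $\cG\cup-\cG$, viewed as functions on the finite set of data points. It is a symmetric polytope, so the minimax theorem gives
\begin{equation}\label{eq:minimax}
\min_w\max_{g\in\cG}|P(g)-w(g)|
=\max_{f\in\cF}\Big(P(f)-\max_{y\in Q}f(y)\Big).
\end{equation}
We must therefore show that no $f\in\cF$ exceeds its sample maximum by much on much of the data. We treat each size of the excess separately. Let $\gamma_i=2^i\cdot8\Delta/s$, and consider the $O(\log s)$ indices $i\ge0$ with $\gamma_i\le2$.

For $f\in\cF$ and $a\in\mathbb R$, define a partial function that is $0$ where $f\le a$, is $1$ where $f\ge a+\gamma_i$, and is undefined elsewhere. Let $\cH_i$ be the family of these partial functions. A family of partial functions \emph{shatters} a set of positions if it realizes every $0/1$ pattern on that set. Put
\[
V_i=\max\{32,\ s\,2^{-i/(1-\theta)}\}.
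\]

\begin{lemma}\label{lem:dim}
If $Y$ is $(\Delta,\theta)$-balanced, then $\cH_i$ shatters no set of more than $V_i$ positions of $Y$.
\end{lemma}
\begin{proof}
Suppose that $y_1,\dots,y_v$ are shattered, with $v\ge32$, and take $x$ from \eqref{eq:balanced}. Choose $(f,a)$ realizing the pattern that is $1$ exactly where $x_l>0$. Then
\[
\Delta(v/s)^\theta\ \ge\ \sum_lx_lf(y_l)
=\sum_lx_l\big(f(y_l)-a-\gamma_i/2\big)\ \ge\ \frac{\gamma_i}{2}\|x\|_1\ \ge\ 2^i\Delta\,\frac vs .
\]
Hence $(v/s)^{1-\theta}\le2^{-i}$.
\end{proof}

The next lemma is the disambiguation argument of \cite{AHHM21}. We include the proof to get the dependence on $N/V$.

\begin{lemma}\label{lem:extend}
Let $\cH$ be a nonempty family of partial $0/1$ functions on $N$ positions that shatters no set larger than $V$, where $1\le V\le N$. There are at most $2^{V\log^2(eN/V)}$ total functions such that each member of $\cH$ is extended by one of them.
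\end{lemma}
\begin{proof}
For a subfamily $\cH'$, let $\sigma(\cH')$ be the number of sets it shatters. This is at least $1$ if $\cH'$ is nonempty, and $\sigma(\cH)\le(eN/V)^V$. For a position $z$, let $\cH'_b$ consist of the members with value $b$ at $z$. A set shattered by $\cH'_b$ does not contain $z$. If a set is shattered by both $\cH'_0$ and $\cH'_1$, then its union with $\{z\}$ is shattered by $\cH'$. Thus $\sigma(\cH'_0)+\sigma(\cH'_1)\le\sigma(\cH')$.

To extend $h\in\cH$, start with $\cH'=\cH$ and scan the positions in order. At $z$, predict the $b$ with the larger $\sigma(\cH'_b)$, taking $0$ on ties. If $h(z)$ is defined and differs from the prediction, call $z$ a mistake, output $h(z)$, and replace $\cH'$ by $\cH'_{h(z)}$. Otherwise output the prediction and keep $\cH'$.

We always have $h\in\cH'$, and each mistake at least halves $\sigma(\cH')$. So there are at most $u=V\log(eN/V)$ mistakes. The output is determined by the set of mistakes. Since $u\ge V$, there are at most $(eN/V)^u$ such sets.
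\end{proof}

Define
\[
p_i=\frac2s\Big(V_i\log^2(2es/V_i)+A\log s+4\Big).
\]

\begin{lemma}\label{lem:ghost}
With probability at least $1-2q-2s^{-A}$, every $h\in\cH_i$ that is $0$ on all of $Q$ is $1$ on at most a fraction $p_i$ of $P$.
\end{lemma}
\begin{proof}
Draw a second sample $Q'$ of $s$ points. Suppose that $Q$ has a violating $h$, and fix one. Since $p_is\ge8$, Chebyshev's inequality shows that $h$ is $1$ on at least $p_is/2$ positions of $Q'$ with probability at least $1/2$. It therefore suffices to bound by $q+s^{-A}$ the probability that some $h\in\cH_i$ is $0$ on $Q$ and $1$ on at least $p_is/2$ positions of $Q'$.

Generate $(Q,Q')$ by drawing a sequence $Y$ of $s$ pairs, and then sending a random member of each pair to $Q$ and the other to $Q'$. Except with probability $q$, the sequence $Y$ is balanced. Fix such a $Y$. By Lemmas~\ref{lem:dim} and~\ref{lem:extend}, we need only consider $2^{V_i\log^2(2es/V_i)}$ total functions on its positions. A total function with at least $p_is/2$ ones has them all sent to $Q'$ with probability at most $2^{-p_is/2}$. A union bound finishes the proof.
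\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reweight}]
Assume that the conclusion of Lemma~\ref{lem:ghost} holds for every $i$. Let $f\in\cF$ and $a=\max_Qf$. Since $f-a\le2$, integrating the tail of $f-a$ gives
\[
P(f)-a\ \le\ \gamma_0+\sum_i\gamma_ip_i .
\]
We have $p_i=O\big((i+1)^2\,2^{-i/(1-\theta)}+s^{-1}\log^2s\big)$ and $\sum_i\gamma_i\le4$. As $1/(1-\theta)>1$, the right-hand side is $O(\gamma_0+s^{-1}\log^2s)=O(\Delta/s)$. Now apply \eqref{eq:minimax}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Let $\cG$ consist of the indicators $\one_R$ of the ranges. By Lemma~\ref{lem:halve}, every sequence of $2s$ points is $(O(s^\beta),\beta)$-balanced. When $v$ is odd, we give one point the value $x_l=0$. Apply Proposition~\ref{prop:reweight} with $q=0$.
\end{proof}

\section{Digests}\label{sec:digest}
In the worst case, $s$ weighted points have error $\Omega(s^{-\alpha})$. We now get a smaller error from $O(s)$ words. We group similar ranges into somewhat more than $s$ cells. The weights only have to account for differences within a cell, while a few bits per cell correct the cell as a whole. Set
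\[
B=\sqrt{\log s},\qquad \eta=s^{-\alpha}B^{-1/(5d)}=s^{-\alpha}(\log s)^{-1/(10d)}.
\]
Let $Z$ and $Q$ be independent sequences, each of $s$ independent uniform points of a data set $P$.

\subsection{Cells}
Let $\delta=2^\ell$ be the largest power of two not exceeding $s(sB)^{-1/d}$. Thus $\delta=\Theta(s^{2\beta}B^{-1/d})$. For $i=0,\dots,\ell$, let $N_i$ be a maximal family of traces on $Z$ with pairwise distances at least $\delta2^{-i}$, chosen greedily in lexicographic order. Then $N_\ell$ contains every trace, and Lemma~\ref{lem:pack} gives
\begin{equation}\label{eq:nets}
|N_i|=O(sB\,2^{id}).
\end{equation}
For $i\ge1$, the \emph{parent} of a member of $N_i$ is the first member of $N_{i-1}$ at distance less than $2\delta2^{-i}$. The \emph{cell} $c(R)\in N_0$ of a range $R$ is found by following parents from $R\cap Z\in N_\ell$. All of this can be recomputed from $Z$, so it need not be stored.

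For the analysis, fix a range $R_\tau$ with trace $\tau$ for each trace $\tau$ on $Z$, and let
\[
\cG_Z=\{\one_R-\one_{R_{c(R)}}:R\in\cR\}.
\]

\begin{lemma}\label{lem:close}
Let $Y$ consist of $2s$ further independent uniform points. W.h.p., all ranges $R,R'$ satisfy
\[
|(R\triangle R')\cap Y|\le8\,|(R\triangle R')\cap Z|+O(\log s).
\]
\end{lemma}
\begin{proof}
Draw $3s$ points first, and then choose a random third of the positions for $Z$. There are $O(s^{2d})$ symmetric differences of traces on the $3s$ points. If one of size $t$ violates the bound with additive term $C\log s$, then $t>C\log s$ and fewer than $t/9$ of its positions go to $Z$. The expected number is $t/3$, so this has probability $e^{-\Omega(t)}$ \cite{Hoe63}. Take $C$ large and apply a union bound.
\end{proof}

\begin{lemma}\label{lem:cellbalance}
If the conclusion of Lemma~\ref{lem:close} holds, then $Y$ is $(O(s\eta),\beta/4)$-balanced for $\cG_Z$.
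\end{lemma}
\begin{proof}
Fix $v\ge32$ positions of $Y$. We construct two vectors satisfying the first two conditions of \eqref{eq:balanced}, and use the better one. The first is the coloring from Lemma~\ref{lem:halve}, with one zero entry if $v$ is odd. It has error $O(v^\beta)$ on $\cG_Z$.

For the second, consider the \emph{links} $\one_{R_\tau}-\one_{R_{\tau'}}$, where $\tau\in N_i$ has parent $\tau'$. Restricted to our $v$ positions, a link of level $i$ has squared norm $O(\delta2^{-i}+\log s)$. Apply Lemma~\ref{lem:partial} to the all-ones vector with parameter $0$, and to the links of each level $i\ge1$ with parameter
\[
\lambda_i=4\sqrt{\ln\max\{e,\ 32\cdot2^i|N_i|/v\}}=O\Big(\sqrt{i+\log(4sB/v)}\Big).
\]
The estimate uses \eqref{eq:nets}. The hypothesis of the lemma holds because $1+\sum_{i\ge1}2^{-i}v/32\le v/16$.

Each member of $\cG_Z$ is a sum of one link from each level and a remainder $\one_R-\one_{R_{R\cap Z}}$. The remainder vanishes on $Z$, so it is nonzero on $O(\log s)$ positions of $Y$. The error of the second vector is therefore at most
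\[
O(\log s)+\sum_{i=1}^{\ell}\lambda_i\cdot O\Big(\sqrt{\delta2^{-i}+\log s}\Big)
=O\Big(\sqrt{\delta\log(4sB/v)}\Big).
\]
Here we absorbed a term $O(\log^2s)$, using $\delta=s^{\Omega(1)}$.

The smaller of the two errors is at most their geometric mean, which is
\[
O\Big(s^\beta B^{-1/(4d)}\,(v/s)^{\beta/2}\,\log^{1/4}(4sB/v)\Big).
\]
Since $v\le2s$, the last factor is $O(B^{1/(20d)}(s/v)^{\beta/4})$. The error is thus $O(s^\beta B^{-1/(5d)}(v/s)^{\beta/4})$, and $s^\beta B^{-1/(5d)}=s\eta$.
\end{proof}

\subsection{Definition and accuracy}
For each cell $c$ that occurs, let $Q_c$ be the lexicographically first trace on $Q$ of a range in that cell. It can be computed from the traces on $Z$ and $Q$ together.

A \emph{digest} consists of $Z$ and $Q$, two probability vectors $w$ and $w'$ on $Q$, and a number $t_c$ with $|t_c|\le s^{-\alpha}\log s$ for each cell. Its estimate for a range $R$ in cell $c$ is
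\begin{equation}\label{eq:digest}
F(R)=w(R\cap Q)-w(Q_c)+w'(Q_c)+t_c .
\end{equation}
The role of $w'$ is to keep the numbers $t_c$ small. The \emph{error} of the digest is $\sup_R|F(R)-P(R)|$.

\begin{lemma}\label{lem:store}
A digest can be stored in size $O(s)$, changing every estimate by $O(\eta)$.
\end{lemma}
\begin{proof}
Round the weights to multiples of $s^{-2}$. This changes \eqref{eq:digest} by at most $3/s=O(\eta)$. Round each $t_c$ to precision $\Theta(\eta)$, after which it takes $O(\log\log s)$ bits. By \eqref{eq:nets}, the table of all $t_c$ takes $O(sB\log\log s)=o(s\log s)$ bits.
\end{proof}

\begin{lemma}\label{lem:exists}
W.h.p.\ over $Z$ and $Q$, some choice of $w,w',t$ has error $O(\eta)$.
\end{lemma}
\begin{proof}
Given $Z$, let $q(Z)$ be the probability that the conclusion of Lemma~\ref{lem:close} fails. Apply Proposition~\ref{prop:reweight} to $\cG_Z$ with $q=q(Z)$, using Lemma~\ref{lem:cellbalance}, and then average over $Z$. W.h.p.\ we get $w$ with error $O(\eta)$ on $\cG_Z$. Subtracting two members of $\cG_Z$, we see that all $R,R'$ in the same cell satisfy
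\begin{equation}\label{eq:osc}
P(R)-P(R')=w(R\cap Q)-w(R'\cap Q)\pm O(\eta).
\end{equation}
Take $w'$ from Theorem~\ref{thm:sample}. For each cell $c$, choose $R'$ in the cell with trace $Q_c$, and set $t_c=P(R')-w'(Q_c)$. Then $|t_c|=O(s^{-\alpha})$, which is within the allowed interval. By \eqref{eq:osc}, the estimate \eqref{eq:digest} has error $O(\eta)$.
\end{proof}

\subsection{Combining digests}
Suppose that $P$ is the union of $T$ data sets of equal size. For each of them, we have two samples as above and estimates of error at most $\xi$. All the samples are independent.

We form $Z$ and $Q$ for $P$ by copying each position from an independently and uniformly chosen part. They then consist of independent uniform points of $P$. Let $\overline F$ be the average of the $T$ estimates. We choose $w,w',t$ to minimize $\sup_R|F(R)-\overline F(R)|$, and round as in Lemma~\ref{lem:store}. Since \eqref{eq:digest} is linear in $w,w',t$, the minimization is a linear program of size polynomial in $sT$.

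\begin{lemma}\label{lem:combine}
Whenever the conclusion of Lemma~\ref{lem:exists} holds for the new samples, the new digest has error at most $2\xi+O(\eta)$.
\end{lemma}
\begin{proof}
The function $\overline F$ is within $\xi$ of $P$. The digest of Lemma~\ref{lem:exists} is therefore within $\xi+O(\eta)$ of $\overline F$, and so is the minimizer. Add the error of $\overline F$ and the rounding error.
\end{proof}

\section{The counting summary}\label{sec:count}
We now prove Theorem~\ref{thm:count}. Combining digests may double the error, so we will do it only to constant depth. The gain of $\eta$ over $s^{-\alpha}$ pays for a branching factor that is a small power of $\log s$. Constant depth then compresses by any fixed power of $\log s$, and this covers the levels where random cancellation is too weak.

Let $m$ be a large power of two, and set
\[
L=\log m,\qquad M=m^3,\qquad k=2\lceil m/L^2\rceil,\qquad
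T=\lceil L^{1/(20d)}\rceil,\qquad s=\lceil m/T\rceil .
\]
Let $H$ be the smallest integer with $M/2^H\le mL^5$. Our target error is $\zeta=m^{-\alpha}L^{-1/(20d)}$. Since $\alpha<1$, we have
\begin{equation}\label{eq:eta}
\eta=O\big(m^{-\alpha}\,T\,L^{-1/(10d)}\big)=O(\zeta).
\end{equation}

\subsection{Inputs of bounded size}
We first describe a \emph{core summary}, intended for an input $S$ of at most $M$ points. It has two stages.

\paragraph{Halving}
There are buffers at levels $0,\dots,H$. A point at level $h$ has weight $2^h$, and input points enter at level $0$. Whenever a level $h<H$ has at least $k$ points, we remove $k$ of them and color them by Lemma~\ref{lem:halve}. A fair coin selects one color class, which moves to level $h+1$. The other class is discarded.

\paragraph{Digesting}
Whenever level $H$ has at least $s$ points, we remove $s$ of them and form a \emph{node} of rank $0$. It stores these points, so its estimates are exact, and it draws two samples $Z,Q$ from them. Whenever there are $T$ nodes of rank $r$, we combine them into one digest, which is a node of rank $r+1$. A node of rank $r$ thus stands for $sT^r$ points of weight $2^H$.

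\medskip
To merge two core summaries, we concatenate their buffers and their lists of nodes, and apply these rules from the bottom up, always taking the first items of a list. To estimate $|R\cap S|$, we add the weights of the buffered points in $R$ and the estimates of the nodes. Each node's estimate is scaled by the total weight it stands for.

\begin{lemma}\label{lem:coresize}
If $|S|\le M$, all ranks are $O(1)$, and the core summary has size $O(m/L+\min\{m,|S|/2^H\})$.
\end{lemma}
\begin{proof}
The levels below $H$ hold at most $kH=O(m/L)$ points. At most $|S|/2^H\le mL^5$ points ever reach level $H$. A node of rank $r$ therefore has $T^{r-1}\le L^5$, so $r\le100d+1$. There are fewer than $T$ nodes of each rank, so the second stage has size $O(sT)=O(m)$. It also has size $O(|S|/2^H)$, because each node has size $O(s)$ and stands for at least $s$ points.
\end{proof}

\begin{lemma}\label{lem:coreerror}
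If $|S|\le M$, then w.h.p.\ the core summary estimates every $|R\cap S|$ within $O(\zeta M)$.
\end{lemma}
\begin{proof}
First pretend that all points reaching level $H$ are kept. Fix a range. A halving at level $h$ changes its weight by $O(2^hk^\beta)$, with a sign that is fair given the past. In the whole tree of merges, there are at most $M/(k2^h)$ halvings at level $h$. Using $2\beta-1=-1/d$, the squares of these bounds sum to
\[
O\Big(\sum_{h<H}M\,2^hk^{-1/d}\Big)
=O\Big(\frac{M^2}{mL^5}\cdot\frac{L^2}{m^{1/d}}\Big)
=O\big(M^2m^{-2\alpha}L^{-3}\big).
\]
There are $O(m^{3d})$ traces on $S$. By Azuma's inequality and a union bound, w.h.p.\ every range has error $O(Mm^{-\alpha}/L)=O(\zeta M)$.

Now condition on the halving stage. This fixes the data set of every node, and the samples of a node are independent uniform points of that set. At most $O(TL^5)$ nodes are ever formed, so w.h.p.\ Lemma~\ref{lem:exists} applies to all of them. By Lemma~\ref{lem:combine}, a node of rank $r$ has error $O(2^r\eta)$. This is $O(\zeta)$ by Lemma~\ref{lem:coresize} and \eqref{eq:eta}. The final nodes stand for total weight at most $M$.
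\end{proof}

\subsection{Inputs of any size}
Replace each of the $n$ data points by $M$ copies, which leaves $P(R)$ unchanged. Give each copy an independent integer \emph{tag} that is at least $j$ with probability $2^{-j}$. Let $S_j$ consist of the copies with tag at least $j$, and let $j_0=\lceil\log(4n)\rceil$. The expected size of $S_{j_0}$ lies in $(M/8,M/4]$.

We maintain $n$ and a core summary of $S_j$ for every $j\ge j_0$. Let $j^*\ge j_0$ be the first index with $|S_{j^*}|<k$. For $j\ge j^*$ no halving has taken place, and the core summary is just the list $S_j$. We represent all these lists by storing $S_{j^*}$ with its tags.

To merge, we add the two values of $n$ and merge the core summaries index by index. Since $j_0$ grows with $n$, both sides have every index we need. At the new $j^*$, both sides have fewer than $k$ points, so the tags are available. The summary of a single data point is built by inserting its copies one at a time.

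Our estimate $F(R)$ is the core estimate of $|R\cap S_{j_0}|$, divided by $|S_{j_0}|$. The latter is known, since it is the total weight in that core summary.

\begin{lemma}\label{lem:size}
Except with probability $e^{-\Omega(k)}$, we have $M/16\le|S_{j_0}|\le M$ and the summary has size $O(m\log L)$.
\end{lemma}
\begin{proof}
Let $\mu_j=nM2^{-j}$, and let $j_1$ be the first index with $\mu_{j_1}\le k/8$. Then $j_1-j_0=O(L)$. By Chernoff bounds, except with probability $e^{-\Omega(k)}$, we have $|S_{j_0}|\ge M/16$ and
\[
|S_j|\le2\mu_j+k/2\qquad\text{for }j_0\le j\le j_1.
\]
In particular, $|S_{j_0}|\le M$ and $j^*\le j_1$. Also, except with probability $M2^{-m}$, no tag exceeds $j_0+m$, so each tag fits in $O(1)$ words. By Lemma~\ref{lem:coresize}, the total size is
\[
O\Big(L\cdot\frac mL+Lk+\sum_{i\ge0}\min\{m,\ mL^52^{-i}\}\Big)=O(m\log L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
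Given its size, $S_{j_0}$ is a uniformly random subset of the copies. When this size is at least $M/16$, the uniform convergence theorem \cite{VC71} shows that w.h.p.\ all ranges satisfy
\[
|S_{j_0}(R)-P(R)|=O\big(\sqrt{L/M}\big)=O(\zeta).
\]
The theorem carries over to sampling without replacement by \cite[Theorem 4]{Hoe63}. Given the tags, the core summary of $S_{j_0}$ comes from a fixed tree of merges. Lemmas~\ref{lem:coreerror} and~\ref{lem:size} therefore give $\sup_R|F(R)-P(R)|=O(\zeta)$ w.h.p.

Since $20d\alpha=10(d+1)$, this error is at most $\eps$ for a suitable
\[
m=\Theta\Big(\eps^{-1/\alpha}\big/\log^{1/(10(d+1))}(1/\eps)\Big).
\]
Then $m\log L=O(\eps^{-1/\alpha}/\log^c(1/\eps))$. As $1/\alpha>1$, the failure probability $e^{-\Omega(k)}$ in Lemma~\ref{lem:size} is below $e^{-1/\eps}$. Finally, an operation takes expected polynomial time, since it only lists traces, computes colorings by Lemma~\ref{lem:halve}, and solves linear programs.
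\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}
For every shatter exponent $d>1$, the optimal off-line bound on $\eps$-approximations can be met on streams and under arbitrary merges. Moreover, all but a vanishing fraction of the memory can be an ordinary random sample.

The result is asymptotic. The constants are large, and an operation may use scratch space polynomial in $1/\eps$. The assumption $d>1$ is needed for the convergence in Proposition~\ref{prop:reweight}. Our theorem gives nothing new for families such as intervals and boxes, whose off-line approximations have size close to $1/\eps$. We do not know the optimal size in Theorem~\ref{thm:count}, or whether a deterministic summary can meet the bound of Theorem~\ref{thm:main}.

\end{document}
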